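# Hyperbolicity is not polynomially bounded by the thinness of bigons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papasoglu (1995) proved that a graph whose geodesic bigons are $\nu$-thin is $f(\nu)$-hyperbolic for some function $f$. His bound is doubly exponential, whereas the other usual characterizations of hyperbolicity have linearly related constants. We prove that $f$ cannot be a polynomial. Namely, for every large $\nu$ we construct a finite graph whose 1-subdivision has $\nu$-thin intervals and whose hyperbolicity is at least $\nu^{(\log\log\nu)/9}$. The graph approximates a geodesic space that contains a huge, almost isometric $\ell_1$-square, and in which every almost shortest path nevertheless stays close to one canonical geodesic.

## 1. Introduction

The intervals of a $\delta$-hyperbolic graph are $2\delta$-thin. Odd cycles show that the converse fails, but Papasoglu [10] proved that it becomes true once every edge is subdivided. Let $\Sigma(G)$ be the 1-subdivision of $G$, and let $f(\nu)$ be the supremum of the hyperbolicities of the graphs $G$ for which $\Sigma(G)$ has $\nu$-thin intervals. His thin bigon theorem says that $f(\nu)$ is finite. It has no analogue for general geodesic spaces, as the Euclidean plane shows. See [8] for an extension, and [3, 12] for related criteria in terms of intersections of balls.

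The growth of $f$ is poorly understood. The bound given by [10] is doubly exponential (see [6, 7]), and Chalopin et al. [2] remark that $f$ may be exponential. Linear bounds are known in special cases, such as graphs with small metric triangles [4, 7]. For $\alpha_i$-metric graphs, Dragan and Ducoffe [6] needed a separate argument to replace the doubly exponential bound by a linear one. A fine net of a Euclidean disc of radius $\nu^2$ gives $f(\nu)=\Omega(\nu^2)$, and we know of no better published lower bound. To our knowledge, it has remained open whether $f$ is polynomially bounded.

In this paper, we answer this question in the negative. All logarithms are to base 2.

**Theorem 1 (Thin bigons, large hyperbolicity).** *For every sufficiently large $\nu$ there is a finite graph $G$ such that the intervals of $\Sigma(G)$ are $\nu$-thin and $\delta(G)\ge \nu^{(\log\log\nu)/9}$.*

This follows from a result about geodesic spaces, which controls almost shortest paths as well.

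**Theorem 2 (Stable geodesics).** *Let $B$ be a large power of 2 and $k=\lfloor\frac12\log\log B\rfloor$. There is a compact geodesic space $(X,d)$ with $\delta(X)\ge(1-o(1))B^k$ in which any two points $p,q$ are joined by a geodesic $\Gamma$ such that, for all $z\in X$,*
$$d(z,\Gamma)\le B^{3+o(1)}\bigl(1+d(p,z)+d(z,q)-d(p,q)\bigr).$$

We start from the square $[0,B^k]^2$ with the $\ell_1$-metric, where all monotone paths are geodesics. Small discounts reward moving one coordinate simultaneously with another. Additional coordinates, called registers, record how this simultaneous motion is distributed over dyadic intervals, and they make one distribution strictly the cheapest. The registers create new ties among geodesics. Their ranges are $B$ times smaller, so we treat them in the same way and stop after $k$ generations. The main point is that the losses do not multiply from one generation to the next.

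Dyadic priorities were used to select consistent grid paths by Christ, Pálvölgyi, and Stojaković [5]. The decomposition into exchanges used below is standard in network optimization [11].

## 2. Preliminaries

### 2.1. Hyperbolicity and intervals

The *hyperbolicity* $\delta(X)$ of a metric space [9] is the least $\delta$ such that, for any four points, the two largest of the three distance sums differ by at most $2\delta$. In a graph, the *interval* $I(a,b)$ is the set of vertices on shortest $(a,b)$-paths. It is *$\nu$-thin* if any two of its vertices at the same distance from $a$ are at distance at most $\nu$.

### 2.2. An exchange lemma

**Lemma 1.** *Let $\varphi_1,\dots,\varphi_h$ be convex piecewise linear functions on closed intervals. Suppose that slopes of two different functions always differ by at least $c>0$. If $b^*$ minimizes $\sum\varphi_i(b_i)$ among the vectors with a given sum, then at any such vector $b$ the value exceeds the minimum by at least $\frac c2\|b-b^*\|_1$.*

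*Proof.* Write $b-b^*$ as a positive combination of vectors $e_i-e_{i'}$ with $b_i>b_i^*$ and $b_{i'}<b_{i'}^*$. The coefficients add up to $\frac12\|b-b^*\|_1$. The derivative at $b^*$ in the direction $e_i-e_{i'}$ is nonnegative and is a difference of two slopes, so it is at least $c$. These derivatives add up, and convexity concludes the proof. ∎

## 3. The space $X$

Put $N=B^k=2^J$, $\eta=1/B$, and $\varepsilon=1/B^2$. The letter $\Lambda$ denotes a quantity $B^{o(1)}$ that depends only on $B$ and may change from line to line. Constants in $O(\cdot)$ are absolute.

### 3.1. Coordinates, flows, and registers

We build a list of coordinates $u_1,\dots,u_n$. Each $u_j$ has a *size* $R_j$ and a *clock* $x_j$, which is a linear function of the earlier coordinates. We put $t_j=u_j+x_j$. The list starts with $u_1,u_2\in[0,N]$, of size $N$ and with clock $0$. All later coordinates are registers.

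A *flow* $f$ has a clock $x_f$, which is a positive multiple of some $t_i$, and a *top length* $T_f\ge1$, which is a power of 2. The *dyadic intervals* of $f$ are the intervals $[a2^r,(a+1)2^r]$ with $a\in\mathbb Z$ and $1\le2^r\le T_f$. Those of length $T_f$ are its *top intervals*.

For each such $r$, the flow has three *plan registers* and three *memory registers*. If $2^r<T_f$, it also has one *balance register*. We call $f$ the *parent* of these registers.

A register $u_j$ has a weight $w_j$, defined below, and the clock $x_j=w_jx_f$. The $x_j$-axis is divided into *zones* $[az_j,(a+1)z_j]$, where $z_j=w_j2^r$, and we put $R_j=4z_j$. Consecutive zones are grouped into *cells*. Each zone carries a pair $(\psi,\pi)$, where $\pi$ is its *price*. From left to right, the zones of a cell carry the following pairs.

| Register | Pairs $(\psi,\pi)$ |
|---|---|
| plan | $(0,0),\ (0,\frac14),\ (1,\frac18)$ |
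| memory | $(1,\frac18),\ (0,\frac14),\ (0,0)$ |
| balance | $(1,\frac18),\ (-1,\frac14)$ |

The three plan registers use the three possible groupings, numbered $a=0,1,2$, and so do the memory registers. The cells of a balance register correspond to the dyadic intervals of length $2^{r+1}$.

Let $M$ be the least power of 2 with $M\ge100J$. Let $V=1+\lfloor\log(J+2)\rfloor$, and let $\mathrm{val}(r)$ be the 2-adic valuation of $r+1$. Put $w_{\min}=\varepsilon M^{-6V}$. The weights of balance, plan, and memory registers are, respectively,
$$w_{\min},\qquad w_{\min}M^{1+a+3\,\mathrm{val}(r)},\qquad w_{\min}M^{1+a+3\,\mathrm{val}(r)+3V}.$$
We will always have $r\le J+1$. Thus all weights are powers of 2 between $w_{\min}=\varepsilon/\Lambda$ and $\varepsilon$.

A register is *minor* if $z_j<1$. All other coordinates are *major*. We scan the list in order, give each major coordinate $u_j$ the following flows, and append their registers to the list.

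- If $u_j$ is a register, it has a *tracking flow*, with clock $x_j$ and top length $z_j$.
- For each major $i<j$, each $h\in\{0,\dots,J\}$, and each sign, it has a *channel* with clock $\eta2^{-h}t_i$ and top length $2R_j$.
- For each sign, it has a *self-channel*, with clock $t_j$ and top length $2R_j$. Self-channels count as channels.

The new registers have size at most $8\varepsilon R_j\le R_j/B$, so the process stops after at most $k$ generations. A generation turns a list of length $n'$ into one of length $O((Jn')^2)$. Hence $\log n=O(2^k\log J)=o(\log B)$. The numbers of coordinates and of flows are therefore at most $\Lambda$.

Let $X\subset\mathbb R^n$ be the compact set defined by $u_1,u_2\in[0,N]$ and, for every register,
$$|u_j|\le\operatorname{dist}(x_j,\text{endpoints of cells}).\tag{1}$$
Over a given cell, (1) says that both $x_j+u_j$ and $x_j-u_j$ lie in this cell.

### 3.2. The metric

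Each channel $c$ of $u_j$ has two *items*: the union of its even top intervals and the union of its odd ones. Give the items of $u_j$ distinct positive integers $\gamma\le\Lambda$, subject to two rules. The items of self-channels get the smallest values. For fixed $i$ and sign, both items of channel $h+1$ get larger values than both items of channel $h$.

A *path* is a piecewise linear curve in $X$ with piecewise constant controls: $\sigma_c\in[0,1]$ for each channel and $\rho_j\in[-1,1]$ for each register. The control of the tracking flow of $u_j$ is $(1+\rho_j)/2$. Define $v_j$ by
$$\dot u_j=\rho_j\dot x_j+\sum_c\operatorname{sgn}(c)\,\sigma_c\dot x_c+v_j,\tag{2}$$
where $c$ runs over the channels of $u_j$. With $f$ the parent of $u_j$, put
$$\ell_j=\int\Bigl(\sum_c\sigma_c|\dot x_c|+|v_j|\Bigr),\qquad \mathrm{disc}_j=\sum_c\int\gamma(c,x_c)\,\sigma_c|\dot x_c|,$$
$$\mathrm{dev}_j=\int\pi(x_j)\,|\rho_j-\psi(x_j)\sigma_f|\,|\dot x_j|.$$
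For $j=1,2$, the term $\rho_j\dot x_j$ and $\mathrm{dev}_j$ are zero. The *cost* of the path is
$$\sum_j(\mathrm{dev}_j+\ell_j-\eta\,\mathrm{disc}_j).$$
It is additive and invariant under reversal. Let $d(p,q)$ be the infimum of the costs of paths from $p$ to $q$.

**Lemma 2.** *Uniformly in $p,q\in X$, we have $d(p,q)=(1+o(1))\|p-q\|_1$.*

*Proof.* Write $\operatorname{var}$ for total variation. On any path, $\operatorname{var}x_j\le\varepsilon\max_i\operatorname{var}t_i$. By (2), $\operatorname{var}t_j\le2\operatorname{var}x_j+\ell_j$, so $\operatorname{var}x_j\le2\varepsilon\sum_i\ell_i$. Hence $\|p-q\|_1\le(1+2n\varepsilon)\sum\ell_j$. Also, the cost is at least $(1-\eta\Lambda)\sum\ell_j$.

Conversely, interpolate linearly between $p$ and $q$, and successively truncate each register to the range (1). Then $\operatorname{var}u_j\le|u_j(p)-u_j(q)|+\operatorname{var}x_j$, whence $\operatorname{var}x_j\le2\varepsilon\|p-q\|_1$. With all $\sigma_c$ and $\rho_j$ equal to zero, the cost is at most $\sum(\operatorname{var}u_j+\operatorname{var}x_j)$. ∎

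## 4. Rigidity of flows

From now on, fix $p,q\in X$ and write $\Delta x=x(q)-x(p)$. The *window* $W$ of a clock $x$ is the interval between $x(p)$ and $x(q)$. Put $\|K\|=|K\cap W|$. We ignore dyadic intervals with $\|K\|=0$.

A *profile* of a flow is a measurable function $\sigma:W\to[0,1]$. We write $\sigma(K)=\int_{K\cap W}\sigma$, and use the same notation for other functions. In this section we show that the registers of a flow strictly prefer one profile.

### 4.1. The cost of a register

Let $u_j$ be a register, and let $\sigma$ be a profile of its parent, rescaled to the $x_j$-axis. Let $u^-$ and $u^+$ be the values of $u_j$ at those of $p,q$ that give the left and the right end of $W$. If $W$ is a point, take them at $p$ and at $q$. For a cell $Q$, put
$$\Delta_Q=u^+\mathbf 1[\max W\in Q]-u^-\mathbf 1[\min W\in Q].$$
For $\rho:W\to[-1,1]$, define
$$P_j(\rho,\sigma)=\int_W\pi|\rho-\psi\sigma|+\sum_Q|\Delta_Q-\rho(Q)|,\qquad V_j(\sigma)=\min_\rho P_j(\rho,\sigma).$$
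Put $d_Z=(\psi\sigma)(Z)$ for each zone $Z$. In a cell $Q$, the problem is to minimize
$$\sum_{Z\subset Q}\pi_Z|b_Z-d_Z|+\Bigl|\Delta_Q-\sum_{Z\subset Q}b_Z\Bigr|\qquad\text{subject to }|b_Z|\le\|Z\|.\tag{3}$$
Indeed, any total $b_Z$ is realized at this price by a convex combination of $\psi\sigma$ and a constant $\pm1$.

Problem (3) is solved greedily. Start from $b_Z=d_Z$, and absorb the residual in the zones in order of increasing price. Lemma 1 applies with $c=\frac18$, the residual being one more variable.

The final residual has absolute value $(|\Delta_Q|-\|Q\|)_+$. By (1), this vanishes unless $W$ lies inside one cell. Hence these absolute values add up to
$$m_j=(|\Delta u_j|-|\Delta x_j|)_+.$$
All prices are below $\frac12$, so the solution does not change if the residuals get weight $\frac12$. For $j=1,2$ we put $V_j=m_j=|\Delta u_j|$.

For a flow $f$, let $\Phi_f(\sigma)$ be the sum of $V_j(\sigma)$ over its registers. For a dyadic interval $K$, put $\mathrm{left}(K)=\min K-\min W$ and $\mathrm{right}(K)=\max W-\max K$. Let $K',K''$ be the halves of $K$.

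**Lemma 3.** *Up to an additive constant,*
$$\Phi_f(\sigma)=\sum_K\bigl(\varphi_K^{\rm plan}(\sigma(K))+\varphi_K^{\rm mem}(\sigma(K))\bigr)+\sum_{|K|\ge2}\chi_K(\sigma(K'),\sigma(K'')),$$
*where all the functions are convex and satisfy the following.*

1. *The slopes of $\varphi_K^{\rm plan}$ lie in $\{0,\pm w/8\}$, where $w$ is the weight of the plan register that has $\psi=1$ on the zone corresponding to $K$. The slope $0$ does not occur if $\mathrm{left}(K)\le|K|$. The function is constant if $\mathrm{left}(K)\ge2|K|$.*
2. *The same holds for $\varphi_K^{\rm mem}$, with memory registers and $\mathrm{right}(K)$.*
3. *The function $\chi_K$ is $(w_{\min}/4)$-Lipschitz in each variable. If $K\subset W$, it equals $(w_{\min}/8)\,|\sigma(K')-\sigma(K'')|$.*

*Proof.* Each function is the value of (3) for one cell. Consider a plan cell with first zone $Z_0$ and last zone $Z$, where $Z$ corresponds to $K$. Then $d_Z=w\sigma(K)$. The residual is absorbed first in $Z_0$, at no cost, and then in $Z$. The part left over after that does not depend on $d_Z$. So the value is a constant plus
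$$\tfrac18\operatorname{dist}\bigl(d_Z,\,[\Delta_Q-\|Z_0\|,\ \Delta_Q+\|Z_0\|]\bigr).$$
If $\mathrm{left}(K)\le|K|$, then $\|Z_0\|=0$. If $\mathrm{left}(K)\ge2|K|$, then $\|Z_0\|=|Z|$, and (1) gives $|\Delta_Q|\le|Z|-\|Z\|$. Since $0\le d_Z\le\|Z\|$, the distance then vanishes. Memory cells are symmetric.

For a balance cell, convexity and the Lipschitz bound are clear from (3). If the cell lies in the window, then $\Delta_Q=0$ and the first zone absorbs the whole residual. ∎

### 4.2. The preferred profile

Call a dyadic interval $K$ *rigid* if $\min\{\mathrm{left}(K),\mathrm{right}(K)\}\le|K|$. There are at most four rigid intervals of each length, and a dyadic interval containing a rigid one is rigid.

The *atoms* are the maximal non-rigid dyadic intervals and the rigid unit intervals. They tile $W$, and each top interval contains $O(J)$ of them. A profile is *regular* if it is piecewise constant, and constant on every non-rigid dyadic interval.

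A *constraint* assigns to each top interval $T$ a nonempty polytope $\mathcal P_T$ of vectors $(b_A)$ indexed by the atoms $A\subset T$. The polytope must be defined by bounds on the individual $b_A$, within $[0,\|A\|]$, and by a prescribed value of $\sum b_A$. Let $\mathrm{viol}(\sigma)$ be the maximum over $T$ of the $\ell_1$-distance from $(\sigma(A))_{A\subset T}$ to $\mathcal P_T$.

**Proposition 1 (Rigidity).** *For every constraint there is $b^*\in\prod_T\mathcal P_T$ with the following property. If $\sigma^*$ is a regular profile with $\sigma^*(A)=b_A^*$ for all atoms $A$, then every profile $\sigma$ satisfies*
$$\Phi_f(\sigma)-\Phi_f(\sigma^*)\ge\frac{w_{\min}}8\max_K|\sigma(K)-\sigma^*(K)|-O(\varepsilon J)\,\mathrm{viol}(\sigma).$$

*Proof.* By Lemma 3, the functions $\varphi_K$ are constant when $K$ lies strictly inside an atom. Hence
$$\Phi_f(\sigma)=\Phi^0(b)+\frac{w_{\min}}8H(\sigma),\qquad b=(\sigma(A))_A,$$
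where $H(\sigma)=\sum|\sigma(K')-\sigma(K'')|$ over the non-rigid $K$ with $|K|\ge2$. The convex function $\Phi^0$ collects the $\varphi_K$ with $K$ rigid or an atom, and the $\chi_K$ with $K$ rigid. It involves at most six top intervals and is $O(\varepsilon J)$-Lipschitz in $\ell_1$. Let $b^*$ minimize $\Phi^0$ on $\prod\mathcal P_T$.

An *exchange* is a direction $e_A-e_{A'}$, where $A,A'$ are distinct atoms in the same top interval. It changes the totals of the dyadic intervals that contain exactly one of $A,A'$. These intervals form two chains, which end at intervals of the same length. The derivative $\partial$ at $b^*$ of the $\varphi$-terms in this direction is a signed sum of at most $4(J+2)$ slopes.

**Claim 1.** Either $|\partial|\ge6Jw_{\min}$, or $\partial=0$ and $A,A'$ are non-rigid halves of one interval.

*Proof of Claim 1.* Suppose that $\varphi_K^{\rm mem}$ contributes a nonzero slope. Then $\mathrm{right}(K)<2|K|$. Every larger interval $L$ of the same chain therefore has $\mathrm{right}(L)\le|L|$, and also contributes a nonzero memory slope.

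Thus the exponents $r$ at which nonzero memory slopes occur form a set of consecutive integers. Exactly one of them maximizes $\mathrm{val}(r)$. At most two contributing intervals have this length. They lie among three consecutive intervals, so they belong to different groupings.

By the choice of weights, one slope is therefore at least $M$ times every other slope in absolute value. Since $4(J+2)/M\le\frac12$, we get $|\partial|\ge Mw_{\min}/16\ge6Jw_{\min}$.

If all memory slopes vanish but some plan slope does not, the same argument applies to the plan slopes. If all slopes vanish, neither chain contains a rigid interval. Each chain then consists of a single non-rigid atom. This proves Claim 1.

Let $b\in\prod\mathcal P_T$. By matching surpluses with deficits from the bottom of the dyadic tree upwards, write $b-b^*$ as a positive combination of exchanges that never change an interval in opposite directions. The coefficients add up to $\frac12\|b-b^*\|_1$. Each of these exchanges is a feasible direction at $b^*$, and the derivatives $\partial$ add up.

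An exchange changes the $\chi$-terms at a rate of at most $Jw_{\min}$. So, in the first case of Claim 1, minimality forces $\partial\ge6Jw_{\min}$.

In the second case, the only $\chi$-term affected is $(w_{\min}/8)|b_A-b_{A'}|$. Its derivative is $\pm w_{\min}/4$, and minimality forces the positive sign. Distinct exchanges of this kind involve disjoint pairs of atoms. Adding the contributions and using convexity, we obtain
$$\Phi^0(b)-\Phi^0(b^*)\ge\frac{w_{\min}}8\|b-b^*\|_1.$$

For an arbitrary $\sigma$, apply this to the vector $\hat b\in\prod\mathcal P_T$ nearest to $(\sigma(A))_A$. This changes $\Phi^0$ by $O(\varepsilon J)\,\mathrm{viol}(\sigma)$. Since $\sigma^*$ is regular, $H(\sigma^*)=0$. Descending from an atom to its subintervals gives, for every $K$,
$$|\sigma(K)-\sigma^*(K)|\le\|\hat b-b^*\|_1+\mathrm{viol}(\sigma)+H(\sigma).$$
The proposition follows. ∎

## 5. Canonical paths

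Call $u_j$ *steep* if $m_j>0$, and in this case put $s_j=\operatorname{sgn}\Delta u_j$. We define regular profiles $\sigma_f^*$ by scanning the coordinates in order.

**Tracking flows.** Let $u_j$ be a register whose parent has the profile $\sigma^*$, and let $b_Z^*$ solve (3). If $u_j$ is minor, let $\rho_j^*$ realize these totals as described after (3).

If $u_j$ is major, its zones are the top intervals of its tracking flow. For an atom $A$, put $d_A=(\psi\sigma^*)(A)$. We impose the following on the totals $b_A=\rho(A)$ in each zone $Z$:

- $|b_A|\le\|A\|$ and $\sum_{A\subset Z}b_A=b_Z^*$;
- if $\pi_Z>0$, then all $b_A\ge d_A$ when $b_Z^*\ge d_Z$, and all $b_A\le d_A$ otherwise.

This is a constraint on the profile $(1+\rho)/2$. Realize the totals given by Proposition 1, on each atom, by a convex combination $\rho_j^*$ of $\psi\sigma^*$ and a constant $\pm1$. A non-rigid atom rescales to a non-rigid dyadic interval of the parent, so $(1+\rho_j^*)/2$ is regular.

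For minor and major registers alike, $P_j(\rho_j^*,\sigma^*)=V_j(\sigma^*)$.

**Channels.** A channel $c$ of $u_j$ is *aligned* if $u_j$ is steep and $s_j\operatorname{sgn}(c)\Delta x_c>0$. The *capacity* of an item is the length of its intersection with the window. Distribute the amount $m_j$ greedily among the items of aligned channels, in order of decreasing $\gamma$. All other items receive zero. There is enough capacity, because $s_j\Delta t_j\ge m_j$ for steep $u_j$.

If a channel receives a positive amount, its window has length at most $2R_j$. There are three cases.

- For the self-channel, $|\Delta t_j|\le R_j$.
- For $h=J$, the bound follows from $|\Delta t_i|\le2N$.
- For $h<J$, channel $h+1$ is saturated, so its window has length at most $m_j\le R_j$.

Thus an item with a positive amount meets the window in a single top interval. We have therefore prescribed the total of every top interval. Apply Proposition 1 with the bounds $0\le b_A\le\|A\|$, and take $\sigma_c^*$ constant on atoms.

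Let $\mathrm{disc}_j^*$ be the sum of the amounts of the items of $u_j$ multiplied by their $\gamma$. Evaluating each $V_j$ at the profile $\sigma^*$ of the parent, put
$$C^*=\sum_j\bigl(V_j(\sigma^*)-\eta\,\mathrm{disc}_j^*\bigr).$$

Define the *progress* $y_i$ of a point as the distance from $t_i(p)$ to the point of the window of $t_i$ nearest to the value of $t_i$. Let $F_c$ be the integral of $\sigma_c^*$ over the initial part of the window of $c$ that corresponds to this progress. For a register, let $i(j)$ be the major index such that $x_j$ is a multiple of $t_{i(j)}$.

**Lemma 4.** *There is a path $\Gamma$ from $p$ to $q$ of cost $C^*$ along which all $t_i$ are monotone. For each major $j$, one of the following holds along $\Gamma$, where only major indices $i<j$ occur:*

- **(I)** $y_j=\Theta_j((y_i)_{i<j})$, *where $\Theta_j$ is $3\eta$-Lipschitz in $\ell_1$;*
- **(II)** $y_j-F_{\rm self}(y_j)=\theta\sum_{i<j}y_i+c_jy_{i(j)}$, *where $\theta\ge\eta$ and $0\le c_j\le2\varepsilon$.*

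*For $j=1,2$, the term $c_jy_{i(j)}$ is absent.*

*Proof.* We add the coordinates one at a time. As controls we use the functions $\sigma_c^*$ and $\rho_j^*$, evaluated at their clocks.

If $u_j$ is not steep, let it be the function of $x_j$ that starts at $u_j(p)$ and has derivative $\rho_j^*$. All residuals vanish, so $u_j$ is zero at the endpoints of cells and has the correct final value. Both $x_j+u_j$ and $x_j-u_j$ are monotone, so (1) holds. This gives (I).

If $u_j$ is steep, then $\rho_j^*\dot x_j=s_j|\dot x_j|$. For a minor $u_j$, perform the remaining motion $m_j$ at the end, using $v_j$. For a major $u_j$, equation (2) with $v_j=0$ becomes
$$y_j-F_{\rm self}(y_j)=c_jy_{i(j)}+\sum_{c\ne\rm self}F_c.\tag{4}$$
Here $c_jy_{i(j)}$ is twice the distance travelled by $x_j$ if $s_j\Delta x_j>0$, and is zero otherwise.

The left side of (4) is a nondecreasing piecewise linear function of $y_j$. The right side is a nondecreasing piecewise linear function of time on the path already built. They have the same initial and final values. Hence we can match them monotonically, pausing the old path when necessary. In both the minor and the major case, $x_j\pm u_j$ are again monotone, so (1) holds.

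If the self-channel receives nothing, (4) has the form (I). Otherwise all other aligned channels are saturated, and (4) is (II) with $\theta=\eta(2-2^{-J})$.

Finally, $\mathrm{dev}_j+\ell_j=V_j(\sigma^*)$ and $\mathrm{disc}_j=\mathrm{disc}_j^*$ for all $j$. ∎

## 6. Stability of canonical paths

This section is devoted to the following result.

**Proposition 2 (Stability).** *If a path from $p$ to $q$ has cost $C^*+\xi$, then $\xi\ge0$, and every point of the path is at distance at most $\Lambda B^3(1+\xi)$ from $\Gamma$.*

### 6.1. The profiles of an arbitrary path

Put $\beta=\sum_{i\text{ major}}(\operatorname{var}t_i-|\Delta t_i|)$. Define profiles $\bar\sigma_f$ and $\bar\rho_j$ by reading each control at the time when its clock first passes a given point of its window. A register and its parent use the same times.

Outside these times, a clock $x=St_i$ has variation at most $S\beta$. Thus, for a control $\sigma$, a function $|g|\le1$, and a time $\tau$,
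$$\int_0^\tau g(x)\,\sigma\,\dot x=\int_{x(p)}^{x(\tau)}g\,\bar\sigma+O(S\beta),\tag{5}$$
where $\bar\sigma$ is extended by zero. At the final time, the error is at most $S\beta$.

Evaluating $V_j$ at the profile $\bar\sigma$ of the parent, put
$$g_j=\mathrm{dev}_j+\ell_j+\varepsilon\beta-V_j(\bar\sigma).$$
Let $\alpha_j$ be the $\ell_1$-distance between the amounts that the $\bar\sigma_c$ give to the items of $u_j$ and the canonical amounts. Let $D_f=\max_K|\bar\sigma_f(K)-\sigma_f^*(K)|$. Finally, put
$$\mathcal G=\sum_jg_j,\qquad\alpha=\sum_j\alpha_j,\qquad D=\sum_fD_f.$$

**Claim 2.** We have $g_j\ge0$, $\ \ell_j+\varepsilon\beta\le m_j+2g_j$, and $\beta\le4\mathcal G$. For a register, $P_j(\bar\rho_j,\bar\sigma)-V_j(\bar\sigma)\le g_j$.

*Proof of Claim 2.* Let $u_j$ be a register. It vanishes at the endpoints of cells. So the integral of $\dot u_j$ over the times spent in a cell $Q$ is $\Delta_Q$, up to the orientation of the window. By (2) and (5),
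$$\sum_Q|\Delta_Q-\bar\rho_j(Q)|\le\ell_j+\varepsilon\beta.$$
Also $\int\pi|\bar\rho_j-\psi\bar\sigma|\le\mathrm{dev}_j$. This gives the last assertion and $g_j\ge0$.

Giving the residuals weight $\frac12$ yields $\mathrm{dev}_j+\frac12(\ell_j+\varepsilon\beta)\ge V_j(\bar\sigma)-\frac12m_j$, which is the second assertion. For $j=1,2$ the first two assertions are immediate.

If $u_j$ is not steep, the variation of $t_j$ against the direction of $\Delta x_j$ is at most $\varepsilon\beta+\ell_j\le2g_j$. If $u_j$ is steep, define its *waste* as
$$\int\Bigl[(|\dot x_j|-s_j\rho_j\dot x_j)+\sum_c\sigma_c\bigl(|\dot x_c|-s_j\operatorname{sgn}(c)\dot x_c\bigr)+(|v_j|-s_jv_j)\Bigr].$$
All terms are nonnegative. The waste equals $\operatorname{var}x_j+\ell_j-|\Delta u_j|$, so it is at most $2g_j$. It bounds the variation of $t_j$ against the direction $s_j$.

In both cases $\operatorname{var}t_j-|\Delta t_j|\le4g_j$. This proves Claim 2.

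**Claim 3.** We have $\mathrm{disc}_j\le\mathrm{disc}_j^*-\frac12\alpha_j+\Lambda\mathcal G$. Moreover, $\mathrm{viol}(\bar\sigma_c)\le\alpha_j$ for every channel $c$ of $u_j$.

*Proof of Claim 3.* Let $b_I$ be the amount that the $\bar\sigma_c$ give to the item $I$. Then
$$\mathrm{disc}_j\le\sum_I\gamma_Ib_I+\Lambda\beta,\qquad\sum_Ib_I\le\ell_j\le m_j+2g_j.$$
The channels that are not aligned carry at most $2g_j$ in total. For steep $u_j$ this follows from the bound on the waste, and otherwise from $m_j=0$.

Apply Lemma 1 with $c=1$ to the functions $-\gamma_Ib_I$ of the aligned items and the function $(1+\max\gamma)(-b_\infty)_+$ of the slack $b_\infty=m_j-\sum_{I\text{ aligned}}b_I$. The minimizer is the greedy distribution, and the first assertion follows.

The second assertion holds because an item with a positive canonical amount meets the window in only one top interval. This proves Claim 3.

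**Claim 4.** For every tracking flow $f$, we have $\mathrm{viol}(\bar\sigma_f)\le\Lambda(\mathcal G+\varepsilon D)$.

*Proof of Claim 4.* Let $f$ belong to $u_j$. Fix a cell $Q$, and put $b_A=\bar\rho_j(A)$ for its $O(J)$ atoms. By Claim 2, the contribution of $Q$ to $P_j(\bar\rho_j,\bar\sigma)$ is within $g_j$ of its minimum.

Moving the absolute values outside the integrals over atoms can only decrease this contribution. Replacing $\bar\sigma$ by $\sigma^*$ changes the integral of $\psi\bar\sigma$ over each atom or zone by at most $\varepsilon D$. Therefore
$$\sum_{A\subset Q}\pi_A|b_A-d_A|+\Bigl|\Delta_Q-\sum_{A\subset Q}b_A\Bigr|$$
exceeds the minimum of (3) for $\sigma^*$ by at most $\zeta=g_j+O(J\varepsilon D)$.

Let $p_Z$ and $n_Z$ be the sums of the positive and of the negative parts of $b_A-d_A$ over $A\subset Z$. The displayed expression equals the objective of (3) at $b_Z=\sum_{A\subset Z}b_A$, plus $2\sum_Z\pi_Z\min\{p_Z,n_Z\}$.

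Lemma 1 now gives $|b_Z-b_Z^*|=O(\zeta)$. Also $\min\{p_Z,n_Z\}=O(\zeta)$ whenever $\pi_Z>0$. So the sign conditions of Section 5 are violated by $O(\zeta)$ in total, and $(b_A)_{A\subset Z}$ is within $O(\zeta)$ of the constraint. This proves Claim 4.

Each register belongs to exactly one flow. Hence
$$\xi=\mathcal G-n\varepsilon\beta+\sum_f\bigl(\Phi_f(\bar\sigma_f)-\Phi_f(\sigma_f^*)\bigr)+\eta\sum_j(\mathrm{disc}_j^*-\mathrm{disc}_j).$$
By Proposition 1 and Claims 2–4,
$$\xi\ge(1-\Lambda\eta)\mathcal G+\frac\eta2\alpha+\frac{w_{\min}}8D-\Lambda\varepsilon(\alpha+\mathcal G+\varepsilon D).$$
Since $\varepsilon=\eta^2$ and $w_{\min}=\varepsilon/\Lambda$, for large $B$ we obtain
$$\xi\ge\frac12\mathcal G+\frac\eta4\alpha+\frac{w_{\min}}{16}D.\tag{6}$$
In particular, $\xi\ge0$. Thus $\Gamma$ is a geodesic and $d(p,q)=C^*$.

### 6.2. From profiles to points

Let $P$ be a point of the path. Below, $E$ denotes a quantity of the form $\Lambda B^2(1+\xi)$. By (6) and Claim 2, each of $\mathcal G,\alpha,D,\beta$ is at most $E$.

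**Claim 5.** For each major $j$, the point $P$ satisfies the same equation (I) or (II) as $\Gamma$, with error at most $E$.

*Proof of Claim 5.* An interval that meets $O(1)$ top intervals is a union of $O(J)$ dyadic intervals and two pieces of length at most 1. The integrals of $\bar\sigma_f$ and $\sigma_f^*$ over it therefore differ by at most $E$. Also, every $t_i(P)$ is within $\beta$ of its window.

Suppose that $u_j$ is not steep, so that $\ell_j\le2g_j$. For $j=1,2$ we have $y_j=0$, and there is nothing to prove. For a register, integrate (2) over the times before $P$ that are spent in the cell containing $x_j(P)$, and apply (5). This shows that $u_j(P)$ is within $E$ of the canonical function of $x_j$, evaluated at the nearest point of the window. If this nearest point lies in another cell, both values are at most $\varepsilon\beta$ in absolute value by (1). This gives (I).

Suppose that $u_j$ is steep. Its channels carry at least $m_j-\alpha_j$, so $\int|v_j|\le2g_j+\alpha_j$. The bound on the waste lets us replace $s_j\rho_j\dot x_j$ by $|\dot x_j|$. A channel with canonical amount zero carries at most $\alpha_j$. Every other channel has a window that meets at most two top intervals. Integrating (2) and applying (5) therefore gives (4) with error at most $E$. This proves Claim 5.

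It remains to solve these approximate equations without accumulating errors. In what follows, only major indices occur, renumbered consecutively. Choose $Q_j\in\Gamma$ with $\sum_{i\le j}y_i(Q_j)=\sum_{i\le j}y_i(P)$, and put
$$r_j=\sum_{i\le j}|y_i(P)-y_i(Q_j)|.$$
Set $r_0=0$ and $Q_0=p$. All $y_i$ are nondecreasing along $\Gamma$. Hence, for every $Q\in\Gamma$,
$$r_j\le\sum_{i\le j}|y_i(P)-y_i(Q)|+\Bigl|\sum_{i\le j}\bigl(y_i(P)-y_i(Q)\bigr)\Bigr|.\tag{7}$$

**Case (I).** Take $Q=Q_{j-1}$. Then (7) and Claim 5 give $r_j\le r_{j-1}+2(3\eta r_{j-1}+E)$.

**Case (II).** Take $Q$ with $y_j(Q)=y_j(P)$, and put $\lambda=\bigl|\sum_{i<j}(y_i(P)-y_i(Q))\bigr|$. By monotonicity, $\lambda=\sum_{i<j}|y_i(Q)-y_i(Q_{j-1})|$. Subtracting the equations for $P$ and $Q$ gives
$$\eta\lambda\le2\varepsilon(r_{j-1}+\lambda)+E.$$
Thus $\lambda=O(\eta r_{j-1}+BE)$, and (7) gives $r_j\le r_{j-1}+2\lambda$.

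In both cases, $r_j\le(1+O(\eta))r_{j-1}+O(BE)$. Since $n\eta=o(1)$, the last $r_j$ is $O(nBE)$.

So some $Q\in\Gamma$ satisfies $|t_i(P)-t_i(Q)|\le\Lambda B^3(1+\xi)$ for all major $i$. A bound of the same form follows for the major coordinates $u_i=t_i-x_i$. Minor coordinates have absolute value at most $\frac32$. Lemma 2 completes the proof of Proposition 2. ∎

## 7. From geodesic spaces to graphs

*Proof of Theorem 2.* By Lemmas 2 and 4 and Proposition 2, $X$ is a compact geodesic space. Given $z\in X$, concatenate the canonical paths from $p$ to $z$ and from $z$ to $q$. Proposition 2 gives the required bound on $d(z,\Gamma)$.

Consider the four corners of the square $[0,N]^2$, with all registers equal to zero. By Lemma 2, their three distance sums are $(4+o(1))N$, $(2+o(1))N$, and $(2+o(1))N$. Hence $\delta(X)\ge(1-o(1))N$. ∎

*Proof of Theorem 1.* Let $B$ be the largest power of 2 with $B^4\le\nu$. As in the usual approximation of a geodesic space by a graph [1], take a finite, sufficiently fine net of $X$ containing the four corners. Join two of its points whenever their distance is at most 1. Subdividing geodesics of $X$ shows that the resulting graph $G$ satisfies
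$$d\le d_G\le d+2.$$
In particular,
$$\delta(G)\ge(1-o(1))B^k=\nu^{(1/8-o(1))\log\log\nu}.$$

For a vertex $a$ of $\Sigma(G)$, let $\bar a$ be a nearest vertex of $G$. Then $|d_{\Sigma(G)}(a,b)-2d(\bar a,\bar b)|\le6$ for all $a,b$. Let $z,z'\in I(a,b)$ be at the same distance from $a$. We have
$$d(\bar a,\bar z)+d(\bar z,\bar b)\le d(\bar a,\bar b)+9,$$
and likewise for $z'$. By Theorem 2, both $\bar z$ and $\bar z'$ lie within $R=B^{3+o(1)}$ of one geodesic from $\bar a$ to $\bar b$. Their distances from $\bar a$ differ by at most 6, so $d(\bar z,\bar z')\le4R+6$. Consequently, for large $\nu$,
$$d_{\Sigma(G)}(z,z')\le8R+18\le B^4\le\nu.\qquad∎$$

**Remark 1.** The graph $\Sigma(G)$ is bipartite and its hyperbolicity is at least $2\delta(G)$. Thus, even among finite bipartite graphs, hyperbolicity is not bounded by any polynomial in the interval thinness.

**Remark 2.** We do not determine the exact growth of $f$. The exponent $\log\log\nu$ comes from the number of coordinates, which is roughly squared in each generation and must remain $B^{o(1)}$. The construction also gives no uniform bound on the degrees of $G$.
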